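\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\p}{\partial}
\newcommand{\w}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ad}{ad}

\title[Fundamental forms and degenerations]{Fundamental forms and degenerations of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

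\begin{abstract}
Hwang and Li proved that, among linearly nondegenerate projective varieties with given fundamental forms at a general point, the Euler-symmetric variety is the unique one whose linear automorphism group has the largest dimension. We give a short proof: the Euler-symmetric variety is an irreducible component of a limit of linear translates of the given variety, and stabilizers jump in dimension on the boundary of an orbit. The argument works at every nonsingular point.
\end{abstract}

\maketitle

\medskip
MSC2010: 14L30, 14M27, 53A20

\section{Introduction}

Varieties are complex, reduced and irreducible. We write $\BP V$ for the space of lines in a vector space $V$, and $\w{Z} \subset V$ for the affine cone over $Z \subset \BP V$. Elements of $\Sym V^*$ are regarded as polynomial functions on $V$.

We begin with fundamental forms, in the local description of \cite[Definition 2.4 and Lemma 2.5]{FH20}.

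\begin{definition}\label{d.FF}
Let $x$ be a nonsingular point of a linearly nondegenerate projective variety $Z \subset \BP V$, and put $W = T_x Z$.
\begin{itemize}
\item[(i)] A {\em parametrization} at $x$ is a holomorphic map $f$ from a neighborhood of $0 \in W$ to $\w{Z} \setminus \{0\}$ such that the induced map $[f]$ to $Z$ sends $0$ to $x$ with differential ${\rm Id}_W$.
\item[(ii)] The {\em system of fundamental forms} $S_x \subset \Sym W^*$ is the span of the lowest-degree homogeneous parts of the Taylor series of the functions $\lambda \circ f$, $\lambda \in V^*$, at $0$.
\end{itemize}
\end{definition}

The graded subspace $S_x$ does not depend on $f$, and it contains $\C \oplus W^*$ because $[f]$ is an immersion at $0$. Such a subspace has a model variety, as in \cite[Definition 3.6]{FH20}.

\begin{definition}\label{d.model}
Let $S \subset \Sym W^*$ be a finite-dimensional graded subspace containing $\C \oplus W^*$. Put $V^S := S^*$ and let $\phi: W \to V^S$ be the evaluation map, $\phi(w)(s) = s(w)$. Define $Z^S \subset \BP V^S$ as the Zariski closure of the image of $[\phi]$. Since $[\phi]$ is injective, $Z^S$ is a variety of dimension $\dim W$.
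\end{definition}

When $S$ is closed under differentiation, it is called a {\em symbol system} and $Z^S$ is its {\em Euler-symmetric variety}. By a theorem of E.~Cartan (see \cite[Theorem 3.3]{FH20}), this is the case for $S_x$ when $x$ is general.

Let $\Aut(\w{Z}) \subset \GL(V)$ be the group of linear maps preserving $\w{Z}$, and let $\aut(\w{Z})$ be its Lie algebra. Our purpose is to give a short proof of the following theorem. For general $x$, it is the main result of Hwang and Li \cite[Theorem 1.4]{HL26}.

\begin{theorem}\label{t.main}
For every nonsingular point $x$ of a linearly nondegenerate projective variety $Z \subset \BP V$, we have
$$\dim \aut(\w{Z}) \ \leq \ \dim \aut(\w{Z}^{S_x}).$$
The two sides are equal if and only if some linear isomorphism $V \cong V^{S_x}$ carries $Z$ onto $Z^{S_x}$.
\end{theorem}

There are two steps. The first is to find $Z^{S_x}$ inside a degeneration of $Z$.

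\begin{theorem}\label{t.limit}
In the setting of Theorem \ref{t.main}, let $I = \oplus_d I_d \subset \Sym V^*$ be the ideal of $Z$. There are a linear identification $V = V^{S_x}$ and a homogeneous ideal $J = \oplus_d J_d \subset \Sym V^*$ with the following properties.
\begin{itemize}
\item[(i)] For each $d$, we have $\dim J_d = \dim I_d$, and $J_d$ lies in the closure of the $\GL(V)$-orbit of $I_d$ in the Grassmannian of $\Sym^d V^*$.
\item[(ii)] $Z^{S_x}$ is an irreducible component of the zero set $Y \subset \BP V$ of $J$.
\end{itemize}
\end{theorem}

The second step is a dichotomy for one large $d$. If $J_d$ lies in the orbit of $I_d$, then $Y$ is a translate of $Z$, so it is irreducible and equals $Z^{S_x}$. If not, then $J_d$ has a stabilizer of larger dimension than that of $I_d$, and the inequality is strict. Both assertions of Theorem \ref{t.main} are thus proved at once.

The proof in \cite{HL26} is infinitesimal. It attaches to a symbol system $S$ a graded Lie algebra $\fh^S$ of differential operators, embeds the graded object of a filtration of $\aut(\w{Z})$ into $\fh^{S_x}$, and shows by computation that $\fh^S$ acts on $Z^S$. In the case of equality it constructs an open orbit and $\C^*$-actions on $Z$, and then applies the classification of Euler-symmetric varieties in \cite[Theorem 3.7]{FH20}. That approach grew out of Se-ashi's work \cite{Se88} on the Hermitian symmetric case; see \cite{DMM21} for an extension of Se-ashi's theory. Our proof needs none of these steps, nor Cartan's theorem. It quotes two textbook facts: the Hilbert polynomial determines the dimension, and the boundary of an orbit consists of smaller orbits.

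The tools are not new. Our coordinates are those of Fu and Hwang, who used them in \cite[Proposition 2.7]{FH20} for varieties that are invariant under the corresponding scaling. Here we scale a variety that need not be invariant and pass to the limit. For plane curves, this limit occurs in the study of orbit closures by Aluffi and Faber \cite{AF10}. The realization of an initial ideal as a limit is standard \cite[Section 15.8]{Ei95}. That initial terms of relations are relations among initial terms is familiar from the theory of canonical subalgebra bases \cite[Chapter 11]{St96}. Our contribution is the observation that these facts suffice for Theorem \ref{t.main}.

Theorem \ref{t.limit} is proved in Section \ref{s.initial} and Theorem \ref{t.main} in Section \ref{s.orbit}. Section \ref{s.inf} is a supplement, not used in these proofs, in which we recover the intermediate results of \cite{HL26} on $\fh^S$.

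\section{Fundamental forms and initial ideals}\label{s.initial}

\begin{definition}\label{d.in}
Let $E = \prod_{k \geq k_0} E_k$ be a product of vector spaces. The {\em initial term} $\ini(u)$ of a nonzero $u \in E$ is its nonzero component of lowest index. For a finite-dimensional subspace $F \subset E$, let $\ini(F)$ be the span of the initial terms of its nonzero elements, and put $F^k := F \cap \prod_{j \geq k} E_j$.
\end{definition}

\begin{lemma}\label{l.basis}
Projection to $E_k$ identifies $F^k/F^{k+1}$ with $\ini(F) \cap E_k$. Moreover, $F$ has a basis whose initial terms form a basis of $\ini(F)$.
\end{lemma}

\begin{proof}
The projection $F^k \to E_k$ has kernel $F^{k+1}$, and its nonzero values are exactly the initial terms of index $k$ of elements of $F$. This gives the first statement. Since $\dim F < \infty$ and $\cap_k F^k = 0$, we have $F^k = 0$ for large $k$. Lifting a basis of each $F^k/F^{k+1}$ to $F^k$ gives the second statement.
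\end{proof}

\begin{proof}[Proof of Theorem \ref{t.limit}]
Write $S = S_x$ and fix a parametrization $f$ at $x$. The image of $[f]$ is Zariski dense in $Z$, which lies in no hyperplane. So $\lambda \mapsto \lambda \circ f$ identifies $V^*$ with a space $U$ of power series on $W$, and $S = \ini(U)$ for the gradation by degree. By Lemma \ref{l.basis}, there are a basis $X_0, \ldots, X_N$ of $V^*$ and a basis $s_0, \ldots, s_N$ of $S$, with $s_i$ homogeneous of degree $m_i$, such that
\begin{equation}\label{e.f}
X_i \circ f = s_i + (\mbox{terms of degree} > m_i).
\end{equation}
Identify $V$ with $V^S = S^*$ by matching these bases, so that $X_i \circ \phi = s_i$.

Give the variable $X_i$ the weight $m_i$, grade each $\Sym^d V^*$ by weight, and define
$$J_d := \ini(I_d).$$
Then $J = \oplus_d J_d$ is an ideal, because $X_i \ini(P) = \ini(X_i P)$.

To prove (i), use Lemma \ref{l.basis} to choose a basis $P_1, \ldots, P_q$ of $I_d$ whose initial terms form a basis of $J_d$. Let $e_j$ be the weight of $\ini(P_j)$. The forms
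$$t^{-e_j} P_j(t^{m_0} X_0, \ldots, t^{m_N} X_N), \qquad 1 \leq j \leq q,$$
depend polynomially on $t \in \C$. For $t \neq 0$ they are a basis of a $\GL(V)$-translate of $I_d$, and for $t = 0$ they are the basis $\ini(P_j)$ of $J_d$. This proves (i).

To prove (ii), take $0 \neq P \in I_d$ and let $e$ be the weight of $\ini(P)$. Substituting (\ref{e.f}) into each monomial of $P$ gives
$$0 = P \circ f = \ini(P)(s_0, \ldots, s_N) + (\mbox{terms of degree} > e).$$
The first term on the right is homogeneous of degree $e$, so it is zero. In other words, $\ini(P) \circ \phi = 0$. Hence $Z^S \subset Y$.

The dimension of the zero set of a homogeneous ideal is the degree of the Hilbert polynomial of its quotient ring \cite[Theorem I.7.5]{Ha77}. Since $\dim J_d = \dim I_d$ for all $d$, we get $\dim Y = \dim Z = \dim Z^S$. Thus the variety $Z^S \subset Y$ is an irreducible component of $Y$.
\end{proof}

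The set $Y$ may have other components.

\begin{example}
For the plane cubic $X_0^2 X_2 - X_0 X_1^2 - X_1^3 = 0$ with $f(z) = (1, z, z^2 + z^3)$, the weights are $0, 1, 2$ and $J$ is generated by $X_0 (X_0 X_2 - X_1^2)$. So $Y$ is the union of the conic $Z^S$ and a tangent line.
\end{example}

\section{Orbit closures and linear automorphisms}\label{s.orbit}

We quote the closed orbit lemma from \cite[Proposition 1.8]{Bo91}.

\begin{proposition}\label{p.orbit}
Let an algebraic group $G$ act algebraically on a variety. Then each orbit $O$ is open in its closure $\overline{O}$, and $\overline{O} \setminus O$ is a union of orbits of dimension less than $\dim O$.
\end{proposition}

The stabilizer of a point of $O$ has dimension $\dim G - \dim O$. So the stabilizer of a point of $\overline{O} \setminus O$ has strictly larger dimension.

\begin{proof}[Proof of Theorem \ref{t.main}]
Write $S = S_x$, and take $V = V^S$, $J$ and $Y$ from Theorem \ref{t.limit}. Fix $d$ such that both $I$ and $J$ are generated in degrees at most $d$. Then the zero sets of $I_d$ and $J_d$ in $\BP V$ are $Z$ and $Y$. In particular, the stabilizer of $I_d$ in $\GL(V)$ is $\Aut(\w{Z})$.

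Suppose that $J_d = g \cdot I_d$ for some $g \in \GL(V)$. Then $Y = g(Z)$ is irreducible, so it coincides with its component $Z^S$. Thus $g(Z) = Z^S$, and the groups $\Aut(\w{Z})$ and $\Aut(\w{Z}^S)$ are conjugate.

Suppose instead that $J_d$ is not in the orbit of $I_d$, and let $H \subset \GL(V)$ be its stabilizer. By Theorem \ref{t.limit} (i) and Proposition \ref{p.orbit}, we have $\dim \Aut(\w{Z}) < \dim H$. The group $H$ preserves $Y$ and permutes its finitely many irreducible components. By Theorem \ref{t.limit} (ii), the closed subgroup $H \cap \Aut(\w{Z}^S)$ therefore has finite index in $H$. Hence
$$\dim \Aut(\w{Z}) \ < \ \dim H \ \leq \ \dim \Aut(\w{Z}^S).$$
In particular, no linear isomorphism carries $Z$ onto $Z^S$ in this case. The two cases together prove the theorem.
\end{proof}

\section{Infinitesimal symmetries}\label{s.inf}

The proof of Theorem \ref{t.main} is complete. For the reader who also wants the Lie algebra $\fh^S$, we now recover \cite[Theorems 1.5 and 1.6]{HL26}. The algebra and the filtration below are those of Hwang and Li, and Proposition \ref{p.inf} (ii) is their argument written in coordinates.

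\begin{definition}\label{d.h}
Fix linear coordinates $z_1, \ldots, z_n$ on $W$ and put $\p_i = \p/\p z_i$. An {\em operator} is an expression $D = h + \sum_i g_i \p_i$, where $h$ and the $g_i$ are holomorphic germs at $0 \in W$.
\begin{itemize}
\item[(i)] Let $\fg_k$ be the space of operators with $h \in \Sym^k W^*$ and $g_i \in \Sym^{k+1} W^*$, where $\Sym^{-1} W^* = 0$. Taylor expansion places all operators in $\prod_{k \geq -1} \fg_k$, and $[\fg_k, \fg_\ell] \subset \fg_{k+\ell}$.
\item[(ii)] For a vector space $U$ of holomorphic germs, let $\fh^U$ be the Lie algebra of operators $D$ with $D U \subset U$.
\end{itemize}
\end{definition}

For $S$ as in Definition \ref{d.model}, an operator $D \in \fh^S$ has polynomial coefficients, since $h = D1$ and $g_i = D z_i - h z_i$. As $S$ is graded, we get $\fh^S = \oplus_k \fh^S_k$ with $\fh^S_k = \fh^S \cap \fg_k$. For a symbol system, this is the algebra $\fh^S$ of \cite{HL26}.

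\begin{lemma}\label{l.operator}
In Definition \ref{d.FF}, put $U = \{ \lambda \circ f \mid \lambda \in V^* \}$. The equation $D_A f = - A f$ defines a Lie algebra isomorphism $\aut(\w{Z}) \to \fh^U$, $A \mapsto D_A$.
\end{lemma}

\begin{proof}
An element $A \in \fgl(V)$ belongs to $\aut(\w{Z})$ if and only if the function $v \mapsto {\rm d}_v P(Av)$ vanishes on $\w{Z}$ for each form $P$ in the ideal of $Z$. By Zariski density, this means that $A f(w)$ is tangent to $\w{Z}$ at $f(w)$ for all small $w$. The vectors $f, \p_1 f, \ldots, \p_n f$ are a holomorphic frame of these tangent spaces. So the condition is that $-Af = Df$ for an operator $D$, which is then unique and preserves $U$. Conversely, the components of $f$ are a basis of $U$, so each $D \in \fh^U$ satisfies $Df = -Af$ for a unique $A \in \fgl(V)$. Finally, $D_A D_B f = BAf$ gives $[D_A, D_B] = D_{[A,B]}$.
\end{proof}

\begin{proposition}\label{p.inf}
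In Theorem \ref{t.main}, write $S = S_x$. Identify $\fh := \aut(\w{Z})$ with $\fh^U \subset \prod_k \fg_k$ by Lemma \ref{l.operator}, and let $\fh = \fh^{-1} \supset \fh^0 \supset \cdots$ be the filtration of Definition \ref{d.in}, so that $\cap_k \fh^k = 0$.
\begin{itemize}
\item[(i)] The Lie algebras $\aut(\w{Z}^S)$ and $\fh^S$ are isomorphic.
\item[(ii)] Projection to $\fg_k$ embeds $\fh^k/\fh^{k+1}$ into $\fh^S_k$.
\item[(iii)] We have $\dim \fh = \dim \fh^S$ if and only if $Z$ is projectively equivalent to $Z^S$. The maps in {\rm (ii)} are then induced by an isomorphism of Lie algebras $\fh \cong \fh^S$.
\end{itemize}
\end{proposition}

\begin{proof}
In the affine chart of $\BP V^S$ where the coordinate $1 \in S$ is nonzero, $Z^S$ is the graph of a polynomial map on $W$, parametrized by $\phi$. It is linearly nondegenerate because $s \circ \phi = s$ for all $s \in S$. So (i) is Lemma \ref{l.operator} applied to $Z^S$ and $\phi$.

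If $D \in \fh^k$ and $u \in U^\ell$ have components $D_k \in \fg_k$ and $u_\ell \in \Sym^\ell W^*$, then $Du \in U^{k+\ell}$ has the component $D_k u_\ell$ in degree $k + \ell$. Hence $D_k u_\ell \in S$. The elements $u_\ell$ span $S$, so $D_k \in \fh^S_k$. With Lemma \ref{l.basis}, this proves (ii).

The first statement of (iii) follows from (i) and Theorem \ref{t.main}. When the dimensions agree, the maps in (ii) are bijective, so some $D \in \fh^0$ projects to $\sum_i z_i \p_i \in \fh^S_0$. The derivation $\ad D$ acts on $\fh^k/\fh^{k+1}$ as the scalar $k$. Its eigenspaces therefore form a gradation of the Lie algebra $\fh$, and the eigenspace for $k$ is a complement to $\fh^{k+1}$ in $\fh^k$. Projecting this eigenspace to $\fg_k$, for each $k$, gives the required isomorphism.
\end{proof}

\end{document}
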